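\documentclass[aps,prb,amsmath,amsfonts,amssymb,onecolumn]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathbb{G}}

\begin{document}

\title{Exact mean-field glass transition in the attractive-shell liquid}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the mean-field theory of particles that attract each other within a thin spherical shell, in every dimension $D\ge2$ and in the limit of vanishing shell width. The mean field is realized by random shifts, which make the two-point resummation of Dotsenko and Blatter exact. The solution is rigorous and uses neither a replica continuation nor a cage ansatz. The entropy crisis occurs when the mean coordination reaches the rigidity threshold of a random network, $3.588$ for $D=2$ and $5.755$ for $D=3$, and not at the value $2D$ given by the Gaussian cage approximation. We obtain the free energy of the glass in closed form, prove that there is no latent heat, and determine the exact jump of the order parameter. Only part of the system freezes at the transition: $50\%$ of the particles for $D=2$ and $74\%$ for $D=3$.
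\end{abstract}

\maketitle

\section{Introduction}

In the mean-field picture of structural glasses, a supercooled liquid freezes when it runs out of amorphous states \cite{KTW}. The replica method of Monasson, M\'ezard and Parisi \cite{MP} turns this entropy crisis into a calculation. It involves two uncontrolled steps: a continuation in the number of replicas, and an ansatz, usually Gaussian, for the cage in which a particle vibrates.

Dotsenko and Blatter \cite{DB} carried the calculation through for particles that attract with energy $U_0$ inside a shell of radius $R$ and half-width $r_0\ll R$. They summed the two-point diagrams to second order in the displacements and found a transition at $T_c\simeq U_0/\ln(R/r_0)$, with no latent heat and a discontinuous order parameter. In their solution every particle is caged, and freezing sets in when the mean number of bonded neighbors reaches Maxwell's value $2D$.

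Since then the replica theory has been solved for $D\to\infty$ \cite{PUZ}, also with short-range attraction \cite{SZ}, although the treatment of the cage is being revised even there \cite{IZ}. At finite $D$, mean-field theory has been given a microscopic definition by placing the interactions on a random graph \cite{MKK,MPTZ} or by shifting them at random \cite{MK}. The equations for the resulting glass have been treated by cage approximations or numerically \cite{MPTZ}. For discrete spins on random graphs there are rigorous results \cite{CKPZ,Pan}, in the form of infinite-dimensional variational problems.

A separate line of work concerns the rigidity of bond networks, whose relevance to the glass transition was suggested in Refs.~\onlinecite{HW,Nau}. A random network becomes overconstrained at a mean coordination $c_D<2D$ \cite{Mou,CSW,KMT,Peled}. Networks that rearrange to avoid stress were introduced by Thorpe {\it et al.} \cite{Thorpe} and analyzed with the cavity method by Rivoire and Barr\'e \cite{RB}. Gruda and Peled \cite{GP} recently counted the minimally rigid networks. In these network studies the statistical weight of a graph is prescribed.

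Here we derive that weight from the particle Hamiltonian and so solve the mean-field shell model. We show that, for a thin shell, its quenched free energy equals that of the stress-free networks. We also show that two independent replicas either have almost no bonds in common or lock onto a common rigid cluster. The results concern the equilibrium of the mean-field model. They make no statement about dynamics, and Sec.~\ref{sec:restr} explains why some mean-field definition is needed.

Section II defines the model and exhibits the entropy crisis. Section III derives matching bounds on the free energy and analyzes pairs of replicas. Section IV collects the results: the transition is located at $\rho\int(e^{-U/T_c}-1)\,d^Dr=c_D$, the glass has the free energy (\ref{phi}), and the number of contacts that a particle keeps in both replicas jumps from zero to the value (\ref{QD}).

\section{Mean-field glass former}

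\subsection{Model interaction}

We set $R=U_0=1$ and $\Lambda=\ln(1/r_0)$. The potential is $U({\bf r})=-v[(|{\bf r}|-1)/r_0]$, where $v$ is continuous on $[-1,1]$, vanishes outside, and obeys $0\le v\le\max v=1$. Reference~\onlinecite{DB} has $v(s)=1-s^2$. As in the integrals of that paper, the particles are point-like. At a fixed density $\rho$ we measure the temperature by
\begin{equation}
c=\rho\int f({\bf r})\,d^Dr,\qquad f=e^{-\beta U}-1\ge0 .
\end{equation}
Let $w=\max f$. At fixed $c$ and $r_0\to0$, Laplace's method gives $\beta/\Lambda\to1$, $\ln w/\Lambda\to1$ and $d\ln c/d\beta\to1$.

The $N$ particles move on a cubic torus of volume $V=z/\rho$, with normalized measure $d\hat x=d^Dx/V$. Each pair $i<j$ carries a Poisson number of {\it links} with mean $z/N$, and each link $e$ has an independent uniform shift ${\bf A}_e$. A particle thus sees on average $z$ partners, at density $\rho$. This combination of a random graph with random shifts appears in Ref.~\onlinecite{MPTZ}. With $\omega$ the set of links and $\E$ the average over it,
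\begin{equation}
Z=\int\prod_id\hat x_i\prod_{e\in\omega}[1+f({\bf r}_e)],\qquad
{\bf r}_e={\bf x}_i-{\bf x}_j+{\bf A}_e,\qquad
\phi_N=\frac1N\E\ln Z .
\label{Z}
\end{equation}
The free energy per particle, relative to the ideal gas, is $-T\phi_N$. For integer $m$,
\begin{equation}
\E Z^m=\int\prod_{i,a}d\hat x_i^a\,
\exp\Bigl\{\frac{\rho}{N}\sum_{i<j}\int d^Dr\,
\bigl[e^{-\beta\sum_aU({\bf r}+{\bf x}_i^a-{\bf x}_j^a)}-1\bigr]\Bigr\}.
\end{equation}
The exponent is exactly the sum of the two-point diagrams of Ref.~\onlinecite{DB}, before their expansion in the displacements. The regulator $z$ enters only through the size of the torus, that is, through an ideal-gas entropy $\ln z$ per particle. We take it large, but keep this entropy small compared with the entropy $\Lambda$ lost in forming a bond:
\begin{equation}
N\to\infty\ \text{first},\qquad\text{then } r_0\to0\ \text{ with }\ \ln\Lambda\ll\ln z\ll\Lambda .
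\label{limit}
\end{equation}
An example is $z=e^{\sqrt\Lambda}$; the limiting results do not depend on the choice.

We write $\lambda=c/z=\int f\,d\hat r$. The letter $C$ denotes constants that depend only on $D$, $\rho$, $v$ and an upper bound for $c$. ``With high probability'' (w.h.p.) refers to $N\to\infty$ at fixed, sufficiently small $r_0$.

\subsection{Bond networks}

A link is a {\it contact} if $||{\bf r}_e|-1|\le r_0$. Expanding the product in (\ref{Z}), in the manner of Fortuin and Kasteleyn, selects a set $G\subset\omega$ of {\it bonds} with weight $\prod_{e\in G}f({\bf r}_e)$. Every bond is a contact. Brackets $\langle\cdot\rangle$ denote the thermal average over $({\bf x},G)$ or over independent replicas of it. Probabilities refer to $\E\langle\cdot\rangle$.

For a multigraph $K$ with $|K|$ edges, let $e_K(S)$ be the number of edges inside the vertex set $S$. A nonempty $S$ is {\it overconstrained} if $e_K(S)>D(|S|-1)$. We call $K$ {\it stressed} if it has such a set, and {\it stress-free} otherwise. By Nash-Williams' theorem \cite{NW}, $K$ is stress-free if and only if its edges can be partitioned into $D$ forests. We also use the excess
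\begin{equation}
\Delta(K)=\max_S\,[e_K(S)-D|S|]\ge0
\end{equation}
and the {\it core}, which is what remains after vertices of degree at most $D$ are repeatedly deleted.

A multigraph with edge multiplicities $m_{ij}$ is given the weight $\mu(K)=\prod_{i<j}(c/N)^{m_{ij}}/m_{ij}!$. The law $e^{-c(N-1)/2}\mu$ defines the Poisson random graph $\G(c)$. For graphs on $n$ given vertices and $0\le\theta\le1$,
\begin{equation}
\sum_{|K|\ge m}\theta^{|K|}\mu(K)\le\sum_{j\ge m}\frac1{j!}\Bigl(\frac{\theta cn^2}{2N}\Bigr)^j\le\Bigl(\frac{\theta n}N\Bigr)^me^{cn/2}.
\label{count}
\end{equation}

We need two standard facts about Poisson processes \cite{LP}. The Mecke formula evaluates the mean of a sum over subsets of $\omega$ by integrating the selected links against their intensity and adding them to an independent copy of $\omega$. The Harris inequality states that an increasing and a decreasing function are negatively correlated.

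By the Mecke formula, at given ${\bf x}$ the bonds and the other links are independent Poisson processes, with intensities $(z/N)f\,d\hat A$ and $(z/N)\,d\hat A$ per pair, reweighted by $1/Z$. Since $f\ge0$, the factor $1/Z$ is decreasing. The Harris inequality therefore gives
\begin{equation}
P(G\in{\cal A})\le P(\G(c)\in{\cal A})\quad\text{for every increasing property }{\cal A}.
\label{dom}
\end{equation}
For the same reason, w.h.p.\ at most $Cr_0N$ contacts fail to be bonds.

\subsection{Rigidity of random networks}

Let $\pi_j(x)$ be the probability that a Poisson variable of mean $x$ is at least $j$. Define $\xi$ and $c_D$ by
\begin{equation}
\frac{\xi\,\pi_D(\xi)}{\pi_{D+1}(\xi)}=2D,\qquad c_D=\frac{\xi}{\pi_D(\xi)} .
\label{xi}
\end{equation}
The first ratio is the mean of a Poisson variable conditioned to exceed $D$, and it increases with $\xi$. One has $(\xi,c_D)\approx(2.688,3.588)$ for $D=2$ and $(5.071,5.755)$ for $D=3$. We quote four results on simple graphs; the random graph has edge probability $c/N$.

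(a) For $c<c_D$, w.h.p.\ the random graph has $\Delta=0$ \cite{CSW}.

(b) For $c$ near $c_D$, let $\xi_c$ be the largest root of $\xi_c=c\pi_D(\xi_c)$; it tends to $\xi$ as $c\to c_D$. W.h.p.\ the core has $\pi_{D+1}(\xi_c)N+o(N)$ vertices and $\xi_c^2N/2c+o(N)$ edges. Its degrees are asymptotically Poisson$(\xi_c)$ conditioned to exceed $D$. Given its vertices and its number of edges, it is uniform among graphs of minimum degree above $D$ \cite{core}.

(c) If $2m/n\to\zeta\pi_D(\zeta)/\pi_{D+1}(\zeta)$ with $\zeta>0$, the number of graphs with $n$ vertices, $m$ edges and minimum degree above $D$ is $(2m/e\zeta^2)^m[e^\zeta\pi_{D+1}(\zeta)]^ne^{o(n)}$ \cite{PW}.

(d) There is a $\kappa>0$ such that, in a random graph with $n$ prescribed degrees between $3$ and $n^{0.02}$, w.h.p.\ every set $S$ has $|\partial S|\ge\kappa\min(|S|,n-|S|)$ outgoing edges \cite{BKW}.

The graph $\G(c)$ has a bounded mean number of repeated edges. The size, degrees and expansion of the core are results about the configuration model, and they hold for $\G(c)$ as well. We draw three consequences.

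{\it (R1) W.h.p.\ every overconstrained set of $\G(c)$ has at least $s_0N$ vertices, where $s_0=e^{-3-c}$.} Such a set has $n\ge2$ vertices and at least $3n/2$ edges. By (\ref{count}), the probability that one of size $n$ exists is at most $[e^{1+c/2}(n/N)^{1/2}]^n$. The sum over $2\le n\le s_0N$ tends to zero.

{\it (R2) For $c<c_D$, w.h.p.\ $\G(c)$ is stress-free.} Add an independent $\G(c'-c)$ with $c<c'<c_D$. By (R1), an overconstrained set would receive a number of new edges of order $N$, contradicting (a).

{\it (R3) Given $\delta>0$, if $c$ is close enough to $c_D$, then w.h.p.\ every overconstrained set of $\G(c)$ has at least $[\pi_{D+1}(\xi)-\delta]N$ vertices.} To see this, choose a smallest such set $S$. Its internal degrees exceed $D$, so it lies in the core. Let the core have $n$ vertices and limiting degree $d$, with mean $\bar d$. Replace each core edge, independently with probability $\theta$, by a loop at a randomly chosen end, and count a loop as one edge. The set $S$ shows that the modified core has
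\begin{equation}
\Delta\ge\theta|\partial S|/2-o(N).
\label{boundary}
\end{equation}

By Hall's theorem, $\Delta$ is also the number of edges left over in a maximum assignment of edges to their ends, with at most $D$ per vertex. The vertex-edge incidence graph converges locally to a Galton-Watson tree. For such graphs, Theorem 1 of Ref.~\onlinecite{LLM} gives the limiting size per vertex of a maximum assignment. Here it is the infimum of
\[
\E\min\{D,{\rm Bin}(d,p)\}+(1-\theta)\bar d\,(1-s)^2/2,\qquad p=(1-\theta)s+\theta/2,
\]
over the solutions of $s=P[{\rm Bin}(d^*-1,p)\ge D]$, where $d^*$ is the size-biased degree. Subtracting from $\bar d/2$ and dropping the condition on $s$,
\begin{equation}
\lim\frac{\Delta}{n}\le\max_{0\le s\le1}B(s,\theta),\qquad
B=\E[{\rm Bin}(d,p)-D]_+-(1-\theta)\bar d\,s^2/2 .
\end{equation}

At $c=c_D$ we have $\bar d=2D$, $B(0,0)=B(1,0)=0$, and $\partial_sB(s,0)=2D[\pi_D(\xi s)/\pi_D(\xi)-s]$. This derivative vanishes at $s=0,1$, is negative for small $s$, and has a single inflection point. It thus has only one further zero, and $B(s,0)<0$ for $0<s<1$. At $\theta=0$, the derivative $\partial_\theta B$ vanishes at $s=0$ and equals $-\bar d/2+\bar d/2=0$ at $s=1$. Hence $\max_sB=o(\theta)$.

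Since $B$ is continuous in $c$, we can choose first $\theta$ and then $|c-c_D|$ so that (\ref{boundary}) makes $|\partial S|/N$ as small as we wish. By (d) and (R1), $S$ then contains all but an arbitrarily small fraction of the core. This proves (R3).

\subsection{Entropy crisis}

The liquid would form $cN/2$ bonds at random, but configurations with too many bonds do not exist. Divide the torus into at most $Cze^{D\Lambda}$ cubes of diameter at most $r_0$, and move the particles of a set $S$ to the centers of their cubes. Every contact inside $S$ then has $||{\bf r}_e|-1|\le2r_0$. For a given choice of cubes, the number of such links is Poisson with mean at most $Cr_0N$. By the exponential Markov inequality, it exceeds $m$ with probability at most $e^{-\Lambda m+CN}$.

We sum over the $2^N$ sets and the $(Cze^{D\Lambda})^{|S|}$ choices of cubes. With probability at least $1-e^{-N}$, for all configurations and all $S$,
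\begin{equation}
\#\{\text{contacts inside }S\}\le D|S|+\frac{|S|\ln z+CN}{\Lambda}.
\label{crisis}
\end{equation}
In particular, every bond network obeys $\Delta(G)\le\eta N$, where $\eta=(\ln z+C)/\Lambda\to0$. A random network violates this condition for $c>c_D$, since its core then has more than $D$ edges per vertex.

\section{Quenched free energy}

\subsection{Two-point kernel}

Averaging a link over its shift couples two configurations through the kernel $g=f*f/\int f\,d^Dr$:
\begin{equation}
\int d\hat A\,f({\bf r}_e)f({\bf r}'_e)=\lambda g({\bf u}_e),\qquad
{\bf u}_e={\bf u}_i-{\bf u}_j,\quad{\bf u}_i={\bf x}'_i-{\bf x}_i .
\end{equation}
Clearly $g\le w$ and $\int g\,d\hat u=\lambda$. We need two further estimates,
\begin{equation}
g({\bf u})\le Cw\,(r_0/|{\bf u}|)^{1/2},\qquad
t^D\equiv\int g^D\,d\hat u\le C\Lambda^{D-1}/z\to0 .
\label{g}
\end{equation}
For the first, note that at given $|{\bf r}|$ in the shell, ${\bf r}+{\bf u}$ lies in the shell only if the cosine of the angle between ${\bf r}$ and ${\bf u}$ lies in an interval of length $4r_0/|{\bf u}|$. For $D\ge2$ this has probability at most $C(r_0/|{\bf u}|)^{1/2}$.

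For the second, let $\nu=f/\int f\,d^Dr$. For bounded $c$ and small $r_0$ we have $\beta\le2\Lambda$, so $\max\nu\le Ce^\beta/r_0\le e^{4\Lambda}$. Since $\nu$ is a mixture of uniform measures on spheres of radius close to one, its Fourier transform obeys $|\tilde\nu({\bf k})|\le C(1+|{\bf k}|)^{-(D-1)/2}$. The Hausdorff-Young inequality gives
\[
\int(\nu*\nu)^D\,d^Du\le C\Bigl(\int|\tilde\nu|^{2D/(D-1)}\,d^Dk\Bigr)^{D-1}.
\]
The region $|{\bf k}|\le e^{4\Lambda}$ contributes at most $C\Lambda$ to the last integral. Outside it the integrand is at most $Ce^{-4\Lambda}|\tilde\nu|^2$, which contributes at most $C$ by Plancherel's theorem. As $g=(c/\rho)\,\nu*\nu$, this proves (\ref{g}).

Now split a stress-free graph $K$ into $D$ forests and apply H\"older's inequality with $D$ equal exponents. The integral over each forest factorizes, and
\begin{equation}
I(K)\equiv\int\prod_id\hat u_i\prod_{e\in K}g({\bf u}_e)\le t^{|K|}.
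\label{holder}
\end{equation}
This bound is what ties the thermodynamics to constraint counting.

\subsection{Upper bound}

Fix $0<y\le1$. When (\ref{crisis}) holds, $Z$ equals its restriction $Z'\ge1$ to networks with $\Delta\le\eta N$. The opposite event is negligible, because $0\le\ln Z\le\beta|\omega|$. Jensen's inequality and the Mecke formula give
\begin{equation}
\E\ln Z\le\ln\E Z'+o(N)\le\eta N\ln\frac1y+\ln\sum_K\mu(K)\,y^{\Delta(K)}+o(N).
\label{first}
\end{equation}

We bound the sum by an interpolation of the Franz-Leone type \cite{FL}. For $h>0$ and $0\le s\le1$, let $\Xi(s)$ be the mean of $y^\Delta$ for the graph $\G(cs)$ with a Poisson number of loops, of mean $h(1-s)$, added at every vertex. Since $e_K(S)$ is supermodular, the sets that attain $\Delta$ are closed under union. Let the largest of them have $n_*$ vertices. A new edge or loop raises $\Delta$ by one if it lies in this set, and otherwise leaves $\Delta$ unchanged. With a bar denoting the average weighted by $y^\Delta$,
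\[
\frac{d\ln\Xi}{ds}=(1-y)\,\overline{\Bigl[hn_*-\frac{c\,n_*(n_*-1)}{2N}\Bigr]}
\le(1-y)\frac{h^2N}{2c}+\frac c2 .
\]
At $s=0$ the vertices are independent. The sum in (\ref{first}) equals $e^{c(N-1)/2}\,\Xi(1)$ and is therefore at most $e^{N\Phi}$, with
\begin{equation}
\Phi(c,y,h)=\frac c2-h+\ln\sum_{j\ge0}\frac{h^j}{j!}\,y^{(j-D)_+}+(1-y)\frac{h^2}{2c}.
\label{Phi}
\end{equation}
A functional of this form, at a fixed number of edges, arises in the cavity calculation of Ref.~\onlinecite{RB}.

To choose $y$ and $h$, put $\alpha=D-\xi/2$ and $\tau=\sum_{j\ge D}\xi^{j-D}/j!$. Equation (\ref{xi}) implies
\begin{equation}
\tau=\frac1{\alpha(D-1)!},\qquad e^\xi\pi_{D+1}(\xi)=\frac{\tau\xi^{D+1}}{2D}.
\label{tau}
\end{equation}
For $h\ge\xi$ we set $y=\xi/h$ and
\begin{equation}
W=\sum_{j<D}\frac{h^j}{j!}+\tau h^D,\qquad q=\frac{\tau h^D}{W},\qquad
c(h)=\frac hq=h+\alpha\sum_{i=0}^{D-1}\frac{(D-1)!}{(D-1-i)!}\,h^{-i}.
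\label{param}
\end{equation}
Then $c(\xi)=c_D$, and we claim that
\begin{equation}
\alpha<1,\qquad c(h)-h<1,\qquad 1/2<c'(h)<1 .
\label{ineq}
\end{equation}

By (\ref{xi}), a number $\zeta$ is below $\xi$ if $(2D-\zeta)\sum_{j\ge0}b_j>2D$, where $b_j=\zeta^jD!/(D+j)!$. For $D=2$ and $\zeta=2.6$ the left side exceeds $4.08$, and for $D=3$ and $\zeta=5$ it exceeds $6.2$. For $D\ge4$ take $\zeta=2D-1$. For $j\le D-2$ we have $b_j\ge1$, and $b_{2D-3-j}\ge b_j$ by the inequality of arithmetic and geometric means. Together with $b_1\ge7/5$ and $b_2\ge49/30$, this gives $\sum b_j>2D$.

Thus $\alpha<0.7$ and $c-h<0.7(1+1/2.6)<1$ for $D=2$. For $D\ge3$, $\alpha<1/2$ and $c-h\le\alpha/[1-(D-1)/h]<1$. Finally $1>c'(h)\ge1-(D-1)(c-h)/h>1/2$, which completes (\ref{ineq}).

Each $c\ge c_D$ therefore corresponds to a unique $h\ge\xi$, at which $\Phi$ takes the value
\begin{equation}
\phi(c)=\ln W+\frac c2(1-q)^2-\frac{\xi q}2 .
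\label{phi}
\end{equation}
We have shown that
\begin{equation}
\limsup_{N\to\infty}\phi_N\le\phi(c)+\eta\ln(h/\xi).
\label{upper}
\end{equation}

\subsection{Lower bound}

We use planting \cite{ACO}. Given a multigraph $K$, draw uniform positions ${\bf x}$ and independent bond vectors ${\bf r}_e$ with density $\nu$. Let $\tilde K$ be the set of links with the corresponding shifts. For any $\psi\ge0$ the Mecke formula reads
\[
\E[Z(\omega)\psi(\omega)]=\sum_K\mu(K)\,\E\,\psi(\omega\cup\tilde K).
\]
The ratio $Z(\omega\cup\tilde K)/Z(\omega)$ is the thermal average of $\prod_{e\in K}[1+f({\bf r}'_e)]$ over a configuration ${\bf x}'$ of the system $\omega$. Averaging over the ${\bf r}_e$ turns each $f$ into $g({\bf u}_e)$. Averaging over ${\bf x}$ makes the ${\bf u}_i$ uniform, whatever ${\bf x}'$ is. The mean ratio is therefore independent of $\omega$ and equal to
\[
Y(K)=\sum_{H\subset K}I(H).
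\]
Choose $\psi=b^{|\omega|}/Z$ with $b>0$. The convexity of $1/Z$ gives $\E b^{|\omega|}\ge\E[b^{|\omega|}/Z]\sum_K\mu(K)b^{|K|}/Y(K)$. A second use of Jensen's inequality yields
\begin{equation}
\E\ln Z\ge\frac{z(N-1)}2(\ln b+1-b)+\ln\sum_K\mu(K)\frac{b^{|K|}}{Y(K)} .
\label{plant}
\end{equation}

Take $b=1$ and keep only stress-free $K$. For these, (\ref{holder}) gives $Y(K)\le(1+t)^{|K|}\le e^{DtN}$. It remains to construct stress-free graphs of total weight $e^{N\phi(c)-o(N)}$. We put $a=\xi q/2D$ and divide the vertices into three classes, with fractions $a$, $q-a$ and $1-q$. The first two follow the decomposition of Gruda and Peled \cite{GP} into a core and a mantle.

{\it i) Core.} Take $c'<c_D$ close to $c_D$. Apply (R2) and (b) to a random graph of mean degree $c'$, with its size chosen so that the core has about $aN$ vertices. It follows that there are $n=aN+o(N)$ and $m$, related as in (c) with $\zeta=\xi_{c'}$, for which at least half of the graphs counted in (c) are stress-free. Each has weight $(c/N)^m$. As $c'\to c_D$, the logarithm of their total weight, per core vertex, tends to
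\[
D\ln\frac{2Dac}{e\xi^2}+\ln[e^\xi\pi_{D+1}(\xi)]=\ln(aW)-D .
\]
Here we used (\ref{tau}) and $2Dac=\xi h$.

{\it ii) Mantle.} Each vertex of the second class sends $D$ edges to distinct vertices of the first two classes, in such a way that no directed cycle forms. Theorem 1.3 of Ref.~\onlinecite{GP} counts such attachments to $n$ core vertices out of $n'$ in total. If $n/n'\ge1-1/D$, there are $\binom{n'}{D}^{n'-n}e^{o(n')}$ of them. The condition holds because $a/q=1-\alpha/D$. Different attachments give different graphs, since two orientations with equal out-degrees differ by directed cycles. The weight per mantle vertex is thus $h^D/D!=(q-a)W$.

{\it iii) Floppy part.} Each remaining vertex is joined to at most $D-1$ vertices of the first two classes, with weight $\sum_{j<D}h^j/j!=(1-q)W$. Among themselves these vertices form an arbitrary forest. Since $c(1-q)=c-h<1$, a random graph on them is a forest with probability bounded away from zero. The forests therefore have total weight $\exp[c(1-q)^2N/2+o(N)]$.

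Each of these graphs is built from its core by adding vertices with at most $D$ edges, so it is a union of $D$ forests. No graph is counted twice: the first class is its core, and the second is recovered by repeatedly adjoining vertices with $D$ neighbors among those already found. The number of ways to choose the classes cancels the factors $a$, $q-a$ and $1-q$. What remains is $\ln W-Da+c(1-q)^2/2=\phi(c)$ per particle. Hence, for $c\ge c_D$,
\begin{equation}
\liminf_{N\to\infty}\phi_N\ge\phi(c)-Dt .
\label{lower}
\end{equation}

\subsection{Liquid phase}

For $c<c_D$ the errors can be removed altogether. Take $b=1+\lambda$ in (\ref{plant}):
\[
\E\ln Z\ge\frac{z(N-1)}2\ln(1+\lambda)+\ln\E_{K\sim\G(c)}\frac{(1+\lambda)^{|K|}}{Y(K)} .
\]
The ratio $Y(K)/(1+\lambda)^{|K|}$ is the mean of $I(H)\lambda^{-|H|}$ over subgraphs $H$ that keep each edge with probability $\lambda/(1+\lambda)$. The quantity $I(H)\lambda^{-|H|}$ does not change when a leaf is removed. The probability that pruning all leaves ends in a given subgraph $H_0$ is at most $\lambda^{|H_0|}$. For stress-free $K$, the ratio is therefore at most $\sum t^{|H_0|}$, summed over the subgraphs without vertices of degree one.

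Such a subgraph with $n$ non-isolated vertices has at least $n$ edges. By (\ref{count}), the mean of this sum over $\G(c)$ is at most $\sum_{n\ge0}(te^{1+c/2})^n\le2$. Markov's inequality and (R2) then show that the expectation in the last display is at least $1/16$ for large $N$.

Conversely, the mean of $Z$ at given $|\omega|$ is $(1+\lambda)^{|\omega|}$, and Jensen's inequality gives the matching upper bound. Thus, at every sufficiently small fixed $r_0$,
\begin{equation}
\lim_{N\to\infty}\phi_N=\phi_{\rm liq}\equiv\frac z2\ln\Bigl(1+\frac cz\Bigr)\qquad\text{for all }c<c_D,
\label{liquid}
\end{equation}
while $\phi_N\le\phi_{\rm liq}$ at every temperature.

\subsection{Bonds common to two replicas}

Let $({\bf x},G)$ and $({\bf x}',G')$ be independent replicas with the same links, and let $H=G\cap G'$. Fix a set $S$, a multigraph $K$ whose edges all touch $S$, and a function $\psi({\bf u})\ge0$. Let $H_S$ consist of the edges of $H$ that touch $S$. At every temperature,
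\begin{equation}
\E\langle\psi\,{\bf 1}_{H_S=K}\rangle\le e^{c|S|}\mu(K)
\sup_{{\bf u}_j,\,j\notin S}\int\prod_{i\in S}d\hat u_i\;\psi\prod_{e\in K}g({\bf u}_e).
\label{remove}
\end{equation}
To prove this, write the left side as the mean of $Z^{-2}$ times a sum over both replicas. Apply the Mecke formula to the set $J$ of links of $G'$ that touch $S$, and use $Z(\omega\cup J)\ge Z(\omega)$. The links of $J$ can then be integrated freely. Those outside $G$ give at most $e^{c|S|}$, and those in $G$ give $\mu(K)\prod g({\bf u}_e)$. The remaining weight does not depend on the ${\bf x}'_i$ with $i\in S$, and its total mass is at most one. This proves (\ref{remove}), which we apply four times. Throughout, $0<\delta<1$ is fixed.

{\it (H1) W.h.p., if $H$ is stress-free, then $|H|\le\delta N$.} Take $S$ to be the whole system. By (\ref{holder}) and (\ref{count}), the contrary has probability at most $e^{3cN/2}t^{\delta N}$.

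{\it (H2) W.h.p.\ at most $\delta N$ edges of $H$ lie outside its core.} Take $S$ to be the complement of the core, and integrate its vertices in the order in which they are deleted. A vertex with $d\le D$ remaining edges gives at most $t^d$, by H\"older's inequality. Summing over $S$ and $K$, the contrary has probability at most $2^Ne^{3cN/2}t^{\delta N}$.

{\it (H3) W.h.p., if $H$ is stressed, then so is the subgraph of its edges with $|{\bf u}_e|\le r_0^{1-\delta}$.} Let $H^*$ consist of the edges of $H$ with $g({\bf u}_e)>e^{(1-\delta/3)\Lambda}$. By (\ref{g}) they have $|{\bf u}_e|\le r_0^{1-\delta}$. Suppose that $H$ is stressed and $H^*$ is not, and extend $H^*$ to a maximal stress-free $M\subset H$.

Each edge of $H\setminus M$ lies in a set $S$ with $e_M(S)=D(|S|-1)$, and this set is overconstrained in $G$. By supermodularity, two such sets that intersect can be merged. By (\ref{dom}) and (R1), we obtain at most $1/s_0$ disjoint sets, with $n\ge s_0N$ vertices in all. Applying (\ref{crisis}) to their union,
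\[
|M|\ge Dn-D/s_0,\qquad |H\setminus M|\le(n\ln z+CN)/\Lambda+D/s_0 .
\]
Now use (\ref{remove}) for the whole system, with $\psi$ the indicator that $g\le e^{(1-\delta/3)\Lambda}$ on $H\setminus M$. For large $N$ the integral is at most
\[
t^{|M|}e^{(1-\delta/3)\Lambda|H\setminus M|}\le e^{CN}\bigl(\Lambda^{D-1}z^{-\delta/3}\bigr)^{s_0N}.
\]
The prefactor and the sum over $H$ and $M$ add at most a factor $e^{2cN}$. By (\ref{limit}), the total is exponentially small.

{\it (H4) With $k_N=2\E\langle|G|\rangle/N$ the mean coordination,}
\begin{equation}
w\,P(H\text{ is stressed})\ge1-k_N/c-C\lambda-O(1/N).
\label{positive}
\end{equation}
An added link between particles 1 and 2 becomes a bond with probability $X/(1+X)\ge X-X^2$, where $X=\langle f({\bf x}_1-{\bf x}_2+{\bf A})\rangle$. Averaging over ${\bf A}$, the Mecke formula gives
\[
k_N\ge c\,(1-1/N)\,[1-\E\langle g({\bf u}_1-{\bf u}_2)\rangle].
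\]
Stressed $H$ contribute at most $wP(H\text{ is stressed})$ to the last average.

For stress-free $H$, apply (\ref{remove}) with $S$ the connected component of particle 1 in $H$. If $|S|=n$, it has at least $n-1$ edges, and $\sum_{S,K}e^{cn}\mu(K)I(K)$ is at most
\[
\binom{N-1}{n-1}e^{3cn/2}(tn/N)^{n-1}\le t^{n-1}e^{(1+3c/2)n}.
\]
If $2\notin S$, the factor $g({\bf u}_1-{\bf u}_2)$ integrates to $\lambda$, so these terms give at most $C\lambda$. The sets that contain particle 2 form a fraction $(n-1)/(N-1)$ and give $O(w/N)$. This proves (\ref{positive}).

\subsection{Restrictions}\label{sec:restr}

The results cannot be carried over to the equilibrium of the model without shifts. In that model, with $v=1-s^2$ and a hard core much smaller than $r_0$, place groups of $3D$ particles in pairs of balls of radius $r_0/4$ at unit distance. The energy per particle is at most $-9D/8$, and the entropy loss is $D\Lambda+O(1)$. At $\beta\simeq\Lambda$ these clusters outweigh both the liquid and the glass. Reference~\onlinecite{DB} excludes ordered states by assumption; here the shifts remove them.

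We make no claim outside the range (\ref{limit}). In particular, the fully connected model of Ref.~\onlinecite{MK} at fixed $r_0$ is not covered. Nor have we proved that $\phi_N$ converges in the glass at fixed $r_0$. The statements below hold for its upper and lower limits alike.

\section{Results and conclusions}

\subsection{Free energy and transition temperature}

Equations (\ref{upper}), (\ref{lower}) and (\ref{liquid}) give the main result. {\it For every $D\ge2$, every well shape $v$ and all $c$ in a bounded range,}
\begin{equation}
\limsup_{N\to\infty}|\phi_N-\phi(c)|\le C\,\frac{\ln z}{\Lambda}\to0,\qquad
\phi(c)=\begin{cases}c/2,&c\le c_D,\\[2pt]
\ln W+\frac c2(1-q)^2-\frac12\xi q,&c\ge c_D,\end{cases}
\label{main}
\end{equation}
{\it with $W$ and $q$ given by (\ref{param}).} For $D=2$, for example, $c=h+\alpha(1+1/h)$, $q=h/c$ and $W=1+h+h^2/\alpha$, with $\alpha\approx0.656$.

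At the point (\ref{param}), the logarithm in (\ref{Phi}) has derivative $\xi q/2y$ with respect to $y$ and $1-(1-y)q$ with respect to $h$. Hence $\Phi$ is stationary in both, and
\begin{equation}
k(c)\equiv2c\,\phi'(c)=\begin{cases}c,&c\le c_D,\\ c-(h-\xi)q,&c\ge c_D.\end{cases}
\label{k}
\end{equation}

The transition is sharp already at finite $r_0$. Let $\beta_c$ be the largest inverse temperature up to which $\phi_N\to\phi_{\rm liq}$. By (\ref{ineq}), $h-\xi$ lies between $c-c_D$ and $2(c-c_D)$. Equation (\ref{k}) then gives $c/2-\phi\ge(c-c_D)^2/C$ above $c_D$. The error in (\ref{upper}) is at most $C\eta(c-c_D)$, and $\phi_{\rm liq}\ge c/2-c^2/4z$. Therefore
\begin{equation}
c_D\le\rho\int\bigl(e^{-\beta_cU}-1\bigr)d^Dr\le c_D+C\,\frac{\ln z}{\Lambda}.
\label{Tc}
\end{equation}
Every subsequential limit of $\phi_N$ departs from the analytic function $\phi_{\rm liq}$ within this interval, and so has a singularity there. Such a limit is convex in $\beta$, lies below $\phi_{\rm liq}$, and equals it for $\beta\le\beta_c$. It is thus differentiable at $\beta_c$, and there is no latent heat.

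For the parabolic well, $c\simeq\frac12\rho V_0e^\beta\sqrt{\pi/\beta}$, where $V_0$ is the volume of the shell. Restoring units,
\begin{equation}
\frac{U_0}{T_c}=\ln\frac1{\rho V_0}+\frac12\ln\ln\frac R{r_0}+\ln\frac{2c_D}{\sqrt\pi}+o(1).
\end{equation}
The leading logarithm confirms the estimate of Ref.~\onlinecite{DB}. The stationarity condition of that paper gives $\rho V_0e^{\beta_c}\to2D$ at $m=1$, where $\rho V_0e^\beta$ is its approximation to $c$. The Gaussian cage thus yields $2D$ in place of $c_D$, and it does not become exact for a thin shell.

\subsection{Coordination and energy}

The derivation of (\ref{main}) is unchanged if $f$ is multiplied by $e^s$. The function $\phi_N$ is convex in $s$, with derivative $k_N/2$, and it is also convex in $\beta$. Its derivatives therefore converge to those of $\phi$. In the limit (\ref{limit}), the mean coordination is $k(c)$ and the energy per particle is $-U_0k(c)/2$.

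The energy is continuous at the transition. Its slope, the specific heat of the limiting system, drops to the fraction $1-\xi/[c_Dc'(\xi)]$ of the liquid value. This fraction is about $0.18$ for $D=2$ and $0.07$ for $D=3$.

On further cooling, $k=(c-h)(1+q)+\xi q$ rises from $c_D$ to $2\alpha+\xi=2D$. The energy is monotonic in $T$, and (\ref{crisis}) bounds it from below by $-(D+\eta)U_0$. It thus tends to $-DU_0$ at every fixed ratio $T/T_c<1$. Maxwell's count, which Ref.~\onlinecite{DB} finds throughout the glass, is reached only after this crossover.

\subsection{Order parameter}

Let $NQ/2$ be the number of links that are contacts in both of two independent replicas. Let $NQ_\delta/2$ count those among them whose vectors ${\bf r}_e$ and ${\bf r}'_e$ agree to within $r_0^{1-\delta}$. These are the caged contacts, and $Q_\delta\le Q$. Define
\begin{equation}
Q_*=\xi^2/c_D\approx2.01\ \ (D=2),\qquad Q_*\approx4.47\ \ (D=3).
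\label{QD}
\end{equation}
{\it Fix $0<\delta<1$ and $c$, and let $r_0$ be sufficiently small.}

{\it i) If $c<c_D$, then w.h.p.\ $Q\le\delta$.}

{\it ii) If $c>c_D$, then w.h.p.\ either $Q\le\delta$ or $Q_\delta\ge2s_0$. The probability of the second alternative stays bounded away from zero as $N\to\infty$.}

{\it iii) If $c>c_D$ is sufficiently close to $c_D$, depending on $\delta$, then ii) holds with the second alternative replaced by $Q_*-\delta\le Q_\delta\le Q\le Q_*+\delta$.}

Indeed, $Q$ differs from $2|H|/N$ by at most $Cr_0$. For $c<c_D$, $H$ is stress-free by (\ref{dom}) and (R2), and (H1) gives i). For $c>c_D$, a stress-free $H$ is again small, while for a stressed $H$ the lower bound in ii) follows from (H3), (\ref{dom}) and (R1). Since $k(c)<c$, Eq.~(\ref{positive}) shows that $H$ is stressed with probability at least $(1-k/c)/2w$ for large $N$.

Near $c_D$ we use (R3) in place of (R1). This gives the lower bound in iii), because $2D\pi_{D+1}(\xi)=Q_*$. For the upper bound, (H2) shows that almost all of $H$ lies in the core of $G$. By (\ref{dom}) and (b), this core has at most $\xi_c^2N/2c+o(N)$ edges.

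The same two bounds count the particles involved. At the transition, the common contacts bind a fraction $\pi_{D+1}(\xi)$ of them, about $0.50$ for $D=2$ and $0.74$ for $D=3$. The other particles share no contact between the replicas. An ansatz that cages every particle misses this structure.

\subsection{Conclusion}

The mean-field theory of the attractive-shell liquid is exactly solvable for a thin shell in every dimension $D\ge2$. The entropy crisis predicted by Dotsenko and Blatter does occur, without latent heat and with a jump of the order parameter. It sets in when the core of the bond network becomes isostatic, which happens before the network as a whole does. Below $T_c$ the free energy is that of networks which avoid stress, so the self-organization postulated for network glasses here follows from equilibrium with a pair potential.

The construction of the lower bound suggests that the nonzero overlap equals $\xi q$ throughout the glass. We have proved this only at the transition. The exact statistical weight of the frozen states, and the dynamics, remain open.

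\begin{thebibliography}{99}
\bibitem{KTW} T.R.\ Kirkpatrick, D.\ Thirumalai, and P.G.\ Wolynes, Phys.\ Rev.\ A {\bf 40}, 1045 (1989).
\bibitem{MP} R.\ Monasson, Phys.\ Rev.\ Lett.\ {\bf 75}, 2847 (1995); M.\ M\'ezard and G.\ Parisi, J.\ Chem.\ Phys.\ {\bf 111}, 1076 (1999).
\bibitem{DB} V.S.\ Dotsenko and G.\ Blatter, {\it Mean-field glass transition in a model liquid}, cond-mat/0503740 (2005).
\bibitem{PUZ} G.\ Parisi, P.\ Urbani, and F.\ Zamponi, {\it Theory of Simple Glasses} (Cambridge University Press, 2020).
\bibitem{SZ} M.\ Sellitto and F.\ Zamponi, arXiv:1309.3218.
\bibitem{IZ} H.\ Ikeda and F.\ Zamponi, arXiv:2607.26793.
\bibitem{MKK} R.\ Mari, F.\ Krzakala, and J.\ Kurchan, Phys.\ Rev.\ Lett.\ {\bf 103}, 025701 (2009).
\bibitem{MPTZ} M.\ M\'ezard, G.\ Parisi, M.\ Tarzia, and F.\ Zamponi, J.\ Stat.\ Mech.\ P03002 (2011), arXiv:1011.5080.
\bibitem{MK} R.\ Mari and J.\ Kurchan, J.\ Chem.\ Phys.\ {\bf 135}, 124504 (2011).
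\bibitem{CKPZ} A.\ Coja-Oghlan, F.\ Krzakala, W.\ Perkins, and L.\ Zdeborov\'a, Adv.\ Math.\ {\bf 333}, 694 (2018).
\bibitem{Pan} D.\ Panchenko, {\it The M\'ezard-Parisi formula}, arXiv:2610.39545.
\bibitem{HW} R.W.\ Hall and P.G.\ Wolynes, Phys.\ Rev.\ Lett.\ {\bf 90}, 085505 (2003).
\bibitem{Nau} G.G.\ Naumis, Phys.\ Rev.\ E {\bf 71}, 026114 (2005).
\bibitem{Mou} C.F.\ Moukarzel, Phys.\ Rev.\ E {\bf 68}, 056104 (2003).
\bibitem{CSW} J.A.\ Cain, P.\ Sanders, and N.\ Wormald, in {\it Proc.\ SODA 2007}, p.\ 469; D.\ Fernholz and V.\ Ramachandran, {\it ibid.}, p.\ 459.
\bibitem{KMT} S.P.\ Kasiviswanathan, C.\ Moore, and L.\ Theran, in {\it Proc.\ SODA 2011}, p.\ 1237.
\bibitem{Peled} Y.\ Peled, {\it On the $d$-rigidity phase transition in random graphs}, arXiv:2605.25711.
\bibitem{Thorpe} M.F.\ Thorpe, D.J.\ Jacobs, M.V.\ Chubynsky, and J.C.\ Phillips, J.\ Non-Cryst.\ Solids {\bf 266--269}, 859 (2000).
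\bibitem{RB} O.\ Rivoire and J.\ Barr\'e, Phys.\ Rev.\ Lett.\ {\bf 97}, 148701 (2006).
\bibitem{GP} M.\ Gruda and Y.\ Peled, {\it Asymptotic enumeration of minimally $d$-rigid graphs}, arXiv:2611.39673.
\bibitem{NW} C.St.J.A.\ Nash-Williams, J.\ London Math.\ Soc.\ {\bf 39}, 12 (1964).
\bibitem{LP} G.\ Last and M.\ Penrose, {\it Lectures on the Poisson Process} (Cambridge University Press, 2017), Chaps.\ 4 and 20.
\bibitem{core} B.\ Pittel, J.\ Spencer, and N.\ Wormald, J.\ Combin.\ Theory B {\bf 67}, 111 (1996); J.\ Cain and N.\ Wormald, Electron.\ J.\ Combin.\ {\bf 13}, R81 (2006); S.\ Janson and M.J.\ Luczak, Random Struct.\ Alg.\ {\bf 30}, 50 (2007).
\bibitem{PW} B.\ Pittel and N.C.\ Wormald, J.\ Combin.\ Theory A {\bf 101}, 249 (2003), Theorem 2.
\bibitem{BKW} I.\ Benjamini, G.\ Kozma, and N.\ Wormald, Random Struct.\ Alg.\ {\bf 45}, 383 (2014), Lemma 5.3.
\bibitem{LLM} M.\ Leconte, M.\ Lelarge, and L.\ Massouli\'e, in {\it Proc.\ SODA 2013}, arXiv:1207.1659; see also M.\ Lelarge, arXiv:1201.5335.
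\bibitem{FL} S.\ Franz and M.\ Leone, J.\ Stat.\ Phys.\ {\bf 111}, 535 (2003).
\bibitem{ACO} D.\ Achlioptas and A.\ Coja-Oghlan, in {\it Proc.\ FOCS 2008}, p.\ 793.
\end{thebibliography}

\end{document}
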